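\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,booktabs,cite}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\lDM}{\lambda_{\rm DM}}
\newcommand{\lSM}{\lambda_{\rm SM}}
\newcommand{\sth}{\sigma_{\rm th}}

\begin{document}

\begin{center}
{\huge\bf Multi-TeV Thermal Relics for\\[.2em] the Galactic Center $\gamma$-ray Excess}

\vspace{1em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We construct on-shell mediator models in which a thermal relic as heavy as 7.7~TeV produces the galactic center $\gamma$-ray excess. This is a hundred times the thermal mass in the original on-shell models and fifteen times the heaviest earlier WIMP proposal known to us. Each annihilation yields up to 256 light scalars through a ladder of decays, and the same scalar mediates an attractive force. Its Sommerfeld factor cancels the loss of flux from the low number density, so the minimum signal is nearly independent of the dark matter mass. We prove a lower bound on the Sommerfeld factor of the Yukawa potential for all couplings and velocities. We also prove an upper bound on the difference between the ladder spectrum and a fitted four-$b$ spectrum. The models are perturbative and hidden from direct detection, but require tuned scalar masses. The heaviest is within an order of magnitude of the limit from $s$-wave unitarity.
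\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The inner galaxy emits more GeV $\gamma$-rays than models of the diffuse background predict \cite{GH,Daylan,CCW}. The source may be unresolved pulsars or annihilating dark matter (DM); see \cite{HCS,KKS} for the current status. We take up the second possibility. Much of its appeal is that the required cross section is close to that of a thermal relic, provided that the DM mass is a few tens of GeV. We ask how heavy the DM can be if this agreement is to survive.

\subsection{From Light to Heavy Dark Matter}

Abdullah, DiFranzo, Rajaraman, Tait, Tanedo and Wijangco \cite{source} showed that annihilation to on-shell mediators raises the preferred mass while allowing a very small coupling to the Standard Model (SM). Related secluded models \cite{PRV} appeared at the same time \cite{others}. In \cite{source}, two spin-1 mediators accommodate a thermal relic with $m_\chi\lesssim80$~GeV. Three spin-0 mediators reach about 110~GeV, but need too large a cross section for standard freeze-out. The difficulty is general: at fixed spectral shape the flux scales as $\langle\sigma v\rangle/m_\chi$.

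Later work reached about 300~GeV with Higgs and top final states \cite{ABFH}, and 500~GeV with decays of vector-like fermions \cite{KOSW}. The latter is the heaviest WIMP explanation that we know of.

The closest work to ours is by Elor, Rodd and Slatyer \cite{ERS}. They found that hierarchical cascades prefer 20--150~GeV, and pointed out that nearly degenerate steps allow much larger masses at the price of a cross section far above the thermal value. They raised Sommerfeld enhancement as a remedy, but did not expect a large effect in the simple scenario they examined. Among the obstacles were the need for a large mass gap and the $p$-wave suppression of annihilation to scalars. Cline, Dupuis, Liu and Xue \cite{CDLX} did use a Sommerfeld factor for the excess, at $m_\chi\sim100$~GeV.

\subsection{Annihilation to Many On-Shell Mediators}

We adopt the degenerate steps of \cite{ERS} and couple the DM to \emph{both} ends of the cascade. The heaviest scalars provide an $s$-wave annihilation channel. The lightest scalar, $\varphi$, provides the force. The large mass gap is then automatic, and the $p$-wave suppression of $\chi\bar\chi\to\varphi\varphi$ is useful because it removes the hard photons.

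It is known that the Sommerfeld factor saturates at a value proportional to $m_\chi/m_\varphi$ \cite{Somm}, and a linear growth with mass is visible in the thermal relic boosts of \cite{FKY}. Our observation is that in a cascade this growth offsets the $1/m_\chi$ in the flux, and that the remaining constant has the observed size for a mediator that decays to $b\bar b$.

Section~\ref{sec:model} defines the models. Section~\ref{sec:gamma} bounds their spectrum and their Sommerfeld factor, and Section~\ref{sec:bounds} treats other searches. Section~\ref{sec:relic} imposes the relic abundance and obtains the main result, the flux bound (\ref{eq:main}) and the benchmarks in Table~\ref{tab}. Section~\ref{sec:UV} discusses tuning and the largest possible mass. The Sommerfeld bound is proved in Appendix~\ref{app}. We make no new fit to data; our predictions follow from closed formulas and a published fit.

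\section{Ladder Simplified Models}
\label{sec:model}

\subsection{Fields and Couplings}

The dark sector contains the Dirac DM $\chi$, a Dirac partner $\psi$ of mass $M=2m_\chi$, real scalars $\varphi_0\equiv\varphi,\varphi_1,\dots,\varphi_L$ with masses $m_j$, and a pseudoscalar $\varphi_L'$ with mass $m_L$. The interactions are
\begin{align}
-\mathcal L={}&\lambda_\varphi\,\varphi\bar\chi\chi
+\lDM\left[\bar\psi\left(\varphi_L+i\gamma^5\varphi_L'\right)\chi+\text{h.c.}\right]
+\frac12\sum_{j=0}^{L-1}A_j\,\varphi_{j+1}\varphi_j^2+\frac12A_{L-1}\,\varphi_L'\varphi_{L-1}^2
\nonumber\\
&+\lSM\,\varphi\,\bar bb+\lambda_H\,\varphi^2|H|^2 ,
\label{eq:L}
\end{align}
together with positive quartics that stabilize the potential. Dark fermion number keeps $\chi$ stable. The coupling $\lSM$ can be made gauge invariant as in \cite{source}. We write $\alpha=\lambda_\varphi^2/4\pi$ and take
\begin{align}
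A_j\sim10^{-4}\,m_{j+1},\qquad \lambda_H\sim10^{-4},\qquad \lSM\sim10^{-7}.
\label{eq:small}
\end{align}
The signal does not depend on the precise values in (\ref{eq:small}). An annihilation proceeds as
\begin{align}
\chi\bar\chi\to\varphi_L\varphi_L'\to4\varphi_{L-1}\to\dots\to n\,\varphi\to n\,(b\bar b),\qquad n=2^{L+1}.
\end{align}

We specify the masses by the rapidity of the daughters at each step,
\begin{align}
m_1=2m_\varphi\cosh\eta_0,\qquad m_{j+1}=2m_j\cosh\eta\quad(1\le j<L),\qquad m_\chi=m_L\cosh\eta .
\label{eq:masses}
\end{align}
There are $L$ steps near threshold, counting the annihilation itself, and one step with a large rapidity $\eta_0$. In all examples $\eta=0.3$, so that $m_{j+1}/m_j=2.09$ for $j\geq1$.

\subsection{$s$-wave Annihilation}

The process $\chi\bar\chi\to\varphi_L\varphi_L'$ occurs by $t$- and $u$-channel exchange of $\psi$. For DM at rest the exchanged momenta are $\pm q$, with $q^0=0$, $|\mathbf q|=\beta m_\chi$ and $\beta=\tanh\eta$. Up to a phase,
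\begin{align}
\mathcal M=\lDM^2\,\frac{\bar v\left[\gamma^5(M+q\!\cdot\!\gamma)+(M-q\!\cdot\!\gamma)\gamma^5\right]u}{M^2+\beta^2m_\chi^2}
=\frac{2\lDM^2M\,\bar v\gamma^5u}{M^2+\beta^2m_\chi^2},
\end{align}
since $\bar v\gamma^5\gamma^iu=0$ at rest. The spin average of $|\bar v\gamma^5u|^2$ is $2m_\chi^2$. Multiplying by the phase space $\beta/8\pi$ and dividing by $4m_\chi^2$ gives
\begin{align}
\sigma_0\equiv(\sigma v)_{\rm tree}=\frac{\lDM^4\,\beta M^2}{4\pi\left(M^2+\beta^2m_\chi^2\right)^2}=5.56\times10^{-3}\,\frac{\lDM^4}{m_\chi^2}.
\label{eq:sigma0}
\end{align}

An $s$-wave pair has $J^{PC}=0^{-+}$ or $1^{--}$, and neither state can annihilate to two or three $\varphi$. The direct mode is therefore $p$-wave \cite{BP},
\begin{align}
(\sigma v)_{\varphi\varphi}=\frac{3\pi\alpha^2v^2}{8m_\chi^2},
\label{eq:pwave}
\end{align}
where $v$ is the relative velocity.

\subsection{Estimates for the $\gamma$-ray Excess}

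We compare the ladder with a reference model $\chi\bar\chi\to\varphi\varphi\to4b$ that has the same mediator, DM mass $m_*$, and $\langle\sigma v\rangle=\sigma_*$. For numbers we use the point in Table~II of \cite{DGGS},\footnote{The value listed there is $2.14\times10^{-26}$~cm$^3$/s. The normalization of that paper's fits agrees with the self-conjugate convention of \cite{CCW}, so we double it for Dirac DM.}
\begin{align}
m_*=65~\text{GeV},\qquad m_\varphi=m_*/4=16.25~\text{GeV},\qquad \sigma_*=4.28\times10^{-26}~\text{cm}^3/\text{s}.
\label{eq:ref}
\end{align}
It fits the 24-bin spectrum of \cite{CCW} with $\chi^2=27.7$. Its cross section is close to the Dirac thermal value $\sth=4.4\times10^{-26}~\text{cm}^3/\text{s}=3.77\times10^{-9}~\text{GeV}^{-2}$ \cite{SDB}.

The brightness of a heavy model relative to the reference is
\begin{align}
R=\frac{\langle\sigma v\rangle/m_\chi}{\sigma_*/m_*}.
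\label{eq:R}
\end{align}
The canonical halo requires $R=1$. The line-of-sight integral $J$ of the squared density may be 0.19--3 times its canonical value \cite{ABFH,DGGS}, which allows $0.33\lesssim R\lesssim5$.

Exchange of $\varphi$ enhances annihilation today by about $6\alpha m_\chi/m_\varphi$ or more. It enhances annihilation during freeze-out by about $35\alpha$ when that number is large. For a thermal relic we thus expect
\begin{align}
R\sim\frac{m_*}{m_\chi}\,\frac{6\alpha m_\chi/m_\varphi}{35\alpha}\approx\frac{m_*}{6m_\varphi},
\end{align}
which is of order one and contains neither $m_\chi$ nor $\alpha$. The following sections replace this estimate with a calculation.

\section{The $\gamma$-Ray Excess from a Mediator Ladder}
\label{sec:gamma}

\subsection{Mediator Spectra}

Let $u=\ln E_\gamma$, and let $F(u)$ be $E_\gamma^2\,dN_\gamma/dE_\gamma$ divided by the total energy of the event. For Dirac DM,
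\begin{align}
E_\gamma^2\frac{d\Phi}{dE_\gamma}=\frac{J}{8\pi}\,\frac{\langle\sigma v\rangle}{m_\chi}\,F(u).
\label{eq:flux}
\end{align}
Two models give the same signal if they have the same $F$ and the same $R$.

Denote by $F_0$ the spectrum of a $\varphi$ at rest. The photons from a spin-0 particle are isotropic in its rest frame. A boost of rapidity $\eta$ therefore spreads a photon energy $E$ uniformly over $[Ee^{-\eta},Ee^{\eta}]$, the familiar box \cite{MNST}. The shift $w$ in $\ln E_\gamma$ has density $e^w/(2\sinh\eta)$. We weight this by the photon energy gain $e^w$ and divide by the parent energy gain $\cosh\eta$. Each step then convolves $F$ with the probability density
\begin{align}
p_\eta(w)=\frac{e^{2w}}{\sinh2\eta},\qquad |w|\le\eta .
\end{align}
The ladder and reference spectra are
\begin{align}
F=F_0*p_{\eta_0}*p_\eta^{*L},\qquad F_*=F_0*p_{\eta_*},\qquad \cosh\eta_*=m_*/m_\varphi .
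\end{align}
Up to a constant, the cumulant generating function of $p_\eta$ is $\ln\{\sinh[(2+\tau)\eta]/(2+\tau)\}$. Differentiating at $\tau=0$ gives the mean and variance of $p_\eta^{*L}$,
\begin{align}
\Delta=L\left(\eta\coth2\eta-\frac12\right)=0.0586\,L,\qquad
s^2=L\left(\frac14-\frac{\eta^2}{\sinh^22\eta}\right)=0.0280\,L .
\end{align}

\subsection{Matching the $\gamma$-Ray Spectrum}

The shift $\Delta$ can be absorbed in the last step of the ladder.

\medskip
\noindent\textbf{Spectral bound.} \emph{Suppose $\Delta<\eta_*$ and choose $\eta_0=\eta_*-\Delta$. If $F_*$ is twice differentiable, then at every photon energy}
\begin{align}
|F-F_*|\le\frac{s^2}{2}\max|F_*''|+\epsilon\max F_0,\qquad \epsilon=\frac{e^{4\Delta}-1}{e^{4\eta_*}-1}.
\label{eq:shape}
\end{align}

To prove this, put $\hat p(w)=p_{\eta_0}(w-\Delta)$ and $\hat q(w)=p_\eta^{*L}(w+\Delta)$, so that $F=F_0*\hat p*\hat q$. The density $\hat p$ is proportional to $e^{2w}$ on $[2\Delta-\eta_*,\eta_*]$. It is therefore $p_{\eta_*}$ with the interval $[-\eta_*,2\Delta-\eta_*]$ removed and the rest renormalized. The removed interval has probability $\epsilon$, so $p_{\eta_*}=(1-\epsilon)\hat p+\epsilon\check p$ for some probability density $\check p$. Hence
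\begin{align}
F-F_*=\left(F_**\hat q-F_*\right)+\epsilon\left(F_0*\hat p*\hat q-F_0*\check p*\hat q\right).
\end{align}
Since $\hat q$ has mean zero and variance $s^2$, Taylor's theorem bounds the first bracket by $\frac12s^2\max|F_*''|$. Both terms in the second bracket lie between $0$ and $\max F_0$. This proves (\ref{eq:shape}).

With this choice of $\eta_0$ the DM mass is
\begin{align}
m_\chi=2^Lm_\varphi\cosh(\eta_*-\Delta)\cosh^L\eta=1.96,\ 3.88,\ 7.68~\text{TeV}\qquad(L=5,6,7).
\label{eq:mchi}
\end{align}
The mass grows exponentially with $L$, while $s^2$ grows linearly. For $L\le7$ we have $\epsilon\le1.1\times10^{-3}$ and $s^2/2\le0.098$.

Hadronization thus matters only through the curvature $C=\max|F_*''|/\max F_*$ of the fitted spectrum. The excess is a broad bump, commonly described by $E_\gamma^pe^{-E_\gamma/E_c}$. This form has $F''=[(p-z)^2-z]F$ with $z=E_\gamma/E_c$, which gives $C=0.73$ for $p=\frac12$ and $C=1.17$ for $p=1$. For curvatures in this range, the spectrum of 7.7~TeV DM differs from that of the 65~GeV reference by at most 7--12\% of the peak height. For comparison, \cite{source} assigned a nominal 20\% error to each data point.

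\subsection{The Annihilation Rate Today}

Exchange of $\varphi$ produces the potential $-\alpha e^{-m_\varphi r}/r$, and $\sigma v=\sigma_0S(v)$. The $s$-wave Sommerfeld factor $S$ depends on
\begin{align}
\xi=\frac{\alpha m_\chi}{m_\varphi},\qquad \kappa=\frac{m_\chi v}{2m_\varphi}.
\end{align}
It is usually evaluated with the Hulth\'en approximation \cite{Hulthen},
\begin{align}
S\simeq\frac{2\pi\alpha}{v}\,\frac{\sinh k\cosh k}{\sinh^2k+\sin^2\sqrt{6\xi-k^2}},\qquad k=\frac{6\kappa}{\pi}.
\label{eq:hulthen}
\end{align}
As $\alpha$ varies, this oscillates between $\tanh k$ and $\coth k$ times the Coulomb value $2\pi\alpha/v$. Its minima tend to $6\xi$ at small $v$. The approximation misplaces the resonances and can be poor at a given parameter point \cite{HT}. We therefore establish the scaling that we need for the Yukawa potential itself.

\medskip
\noindent\textbf{Sommerfeld bound.} \emph{For the attractive Yukawa potential and all positive $\alpha$, $v$, $m_\chi$ and $m_\varphi$,}
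\begin{align}
S(v)\ \ge\ \left(1+\frac{16\alpha^2}{v^2+2m_\varphi^2/m_\chi^2}\right)^{1/2}.
\label{eq:floor}
\end{align}

The proof is in Appendix~\ref{app}. After dropping the 1, the right-hand side is convex in $v^2$. Jensen's inequality then gives, for any velocity distribution,
\begin{align}
\langle S\rangle\ge\frac{4\alpha\,m_\chi}{\sqrt{2m_\varphi^2+m_\chi^2\langle v^2\rangle}} .
\label{eq:flooravg}
\end{align}
For the inner galaxy we take $\langle v^2\rangle^{1/2}=1.2\times10^{-3}$, which corresponds to a one-dimensional dispersion near 150~km/s, and we evaluate (\ref{eq:hulthen}) at this velocity. The masses (\ref{eq:mchi}) then have $\kappa=0.072$, $0.143$ and $0.284$.

\section{Experimental Bounds}
\label{sec:bounds}

The numbers in this section refer to benchmarks A--D of Table~\ref{tab}, which are derived in Section~\ref{sec:relic}.

\subsection{Indirect Detection}

The DM is much slower in dwarf galaxies and at recombination than in the galactic center. Its signal there, relative to the reference model, is $R\,S(0)/S$. This equals 1.0, 1.1, 2.0 and 0.45 for A--D.

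The \emph{Planck} limit is $f_{\rm eff}\langle\sigma v\rangle/m_\chi<3.2\times10^{-28}$~cm$^3$/s/GeV in the self-conjugate convention \cite{Planck}. With a deposition efficiency $f_{\rm eff}\approx0.3$ the reference gives $1\times10^{-28}$, so all four points pass.

Dwarf limits are in mild tension with $4b$ explanations for the canonical halo \cite{DGGS}. The latest analysis leaves part of the preferred region open for $m_\varphi/m_*\lesssim0.4$ \cite{KKS}, a range that includes our ratio. Points A and B share the marginal status of the reference model. Point C doubles its dwarf signal and is disfavored. Point D has the same mass as C and less than half the reference dwarf signal; it fits the excess if $J$ is 2.4 times canonical. The number of mediators per unit energy is within 9\% of the reference value, and hence so is the total antiproton yield.

Three processes could add harder photons.
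\begin{enumerate}
\item The mode (\ref{eq:pwave}) has a Sommerfeld factor of order $\xi^2S$ at small $\kappa$ \cite{Hulthen}. We estimate its branching ratio today as $\alpha^4\kappa^2/(\sigma_0m_\chi^2)\lesssim10^{-4}$, away from narrow $p$-wave resonances.
\item An extra $\varphi$ is radiated with probability $\mathcal O(\alpha)$. It can carry at most a fraction $1-1/\cosh\eta=4.3\%$ of the energy. This is our reason for putting the annihilation step near threshold.
\item Capture into bound states can be important for scalar forces \cite{AWZ}. It is kinematically closed today if $\alpha^2m_\chi/4<m_\varphi$, which holds for $\alpha\le0.09$ and $L\le7$.
\end{enumerate}

\subsection{Direct Detection and Colliders}

The $b$ quark loop couples $\varphi$ to nucleons with strength $\lambda_N\approx\frac{2}{27}\lSM m_N/m_b$. For $\alpha=0.08$,
\begin{align}
\sigma_{\rm SI}=\frac{4\alpha\lambda_N^2m_N^2}{m_\varphi^4}\approx4\times10^{-51}~\text{cm}^2\left(\frac{\lSM}{10^{-7}}\right)^2 .
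\end{align}
This is far below the LZ limit, whose lowest value at any mass is $2.2\times10^{-48}$~cm$^2$ \cite{LZ}. The width $\Gamma(h\to\varphi\varphi)\approx\lambda_H^2(246~\text{GeV})^2/8\pi m_h$ gives a Higgs branching ratio of $5\times10^{-5}$. The dark sector is thus hidden in the same way as in \cite{source}.

\section{Viability as a Thermal Relic}
\label{sec:relic}

\subsection{$s$-wave Cross Section}

We use the standard freeze-out approximation with $x=m_\chi/T$ and $x_f=25$. The abundance is inversely proportional to $\overline{\sigma v}$, where
\begin{align}
\overline X\equiv x_f\int_{x_f}^\infty\frac{dx}{x^2}\,\langle X\rangle_x
=x_f\int_0^\infty dv\;v\,\text{erfc}\!\left(\tfrac12v\sqrt{x_f}\right)X(v)
\label{eq:weight}
\end{align}
and $\langle\cdot\rangle_x$ is the Maxwell average. The observed abundance requires $\overline{\sigma v}=\sth$. The moments that we need are
\begin{align}
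\overline{v^{-1}}=2\sqrt{\frac{x_f}{\pi}},\qquad \overline v=\frac{8}{3\sqrt{\pi x_f}},\qquad \overline{v^2}=\frac3{x_f}.
\end{align}

Typical velocities in (\ref{eq:weight}) have $\kappa\gg1$. There $S$ takes the Coulomb form $\zeta/(1-e^{-\zeta})\le1+\zeta$, with $\zeta=2\pi\alpha/v$. Thermal motion also opens the phase space in (\ref{eq:sigma0}). From $\beta(v)^2\le\beta^2+(1-\beta^2)v^2/4$ we have
\begin{align}
\frac{\beta(v)}{\beta}\le1+cv^2,\qquad c=\frac1{8\sinh^2\eta}=1.35 .
\end{align}
We keep this correction because it is enhanced near threshold, and drop the other $\mathcal O(v^2)$ terms in the annihilation to heavy scalars. The effective enhancement $\bar S$, defined as the average (\ref{eq:weight}) of $S\beta(v)/\beta$, obeys
\begin{align}
\bar S\le\overline{(1+\zeta)(1+cv^2)}
=1+\frac{3c}{x_f}+4\alpha\sqrt{\pi x_f}\left(1+\frac{4c}{3x_f}\right)=1.16+38\alpha .
\label{eq:Sbar}
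\end{align}
Convexity in $\zeta$ gives the opposite bound $\bar S\ge\bar\zeta/(1-e^{-\bar\zeta})$, with $\bar\zeta=35.4\alpha$. For $0.05\le\alpha\le0.09$ the two bounds differ by less than a factor of 1.44.

\subsection{$p$-wave and Late-Time Corrections}

The $p$-wave Coulomb factor is $(1+\alpha^2/v^2)S$ \cite{Hulthen,BP}. The fraction of $\sth$ supplied by (\ref{eq:pwave}) is therefore
\begin{align}
f_p\le\frac{3\pi\alpha^2}{8m_\chi^2\sth}\,\overline{(v^2+\alpha^2)(1+\zeta)}
=\frac{3\pi\alpha^2}{8m_\chi^2\sth}\left[0.12+1.89\alpha+\alpha^2(1+35.4\alpha)\right].
\label{eq:fp}
\end{align}
The relic condition becomes
\begin{align}
\sigma_0=(1-f_p)\,\sth/\bar S ,
\label{eq:relic}
\end{align}
which fixes $\lDM$ through (\ref{eq:sigma0}).

Annihilation at late times can matter very close to a resonance \cite{FKY}, so we estimate it for our benchmarks. First, the Coulomb form fails for $\kappa<1$. By (\ref{eq:weight}) this whole region contributes no more than about $2x_fS(0)\,m_\varphi^2/m_\chi^2\lesssim0.4$ to $\bar S$.

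Second, the DM decouples kinetically when the $\varphi$ population disappears, at $x_{\rm kd}\sim10\,m_\chi/m_\varphi$. Afterwards $\langle S\rangle$ grows as $S_{\rm kd}\,x/x_{\rm kd}$ until it saturates, where $S_{\rm kd}=2\alpha\sqrt{\pi x_{\rm kd}}$. Relative to kinetic equilibrium this adds
\begin{align}
\delta\bar S\approx\frac{x_fS_{\rm kd}}{x_{\rm kd}}\left[\ln\frac{S(0)}{S_{\rm kd}}-1\right]\lesssim0.3 .
\end{align}
Since $\bar S\approx3$--4, each effect is at most of order 10\%, and we neglect both.

\subsection{The Flux of a Thermal Relic}

Combining (\ref{eq:R}) and (\ref{eq:relic}) gives
\begin{align}
R=(1-f_p)\,\frac{\sth}{\sigma_*}\,\frac{m_*}{m_\chi}\,\frac{\langle S\rangle}{\bar S}.
\label{eq:Rth}
\end{align}
Inserting (\ref{eq:flooravg}) and (\ref{eq:Sbar}), we obtain
\begin{align}
\boxed{\;R\ \ge\ (1-f_p)\,\frac{\sth}{\sigma_*}\;\frac{4\alpha}{1.16+38\alpha}\;\frac{m_*}{\sqrt{2m_\varphi^2+m_\chi^2\langle v^2\rangle}}\;}
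\label{eq:main}
\end{align}
within the freeze-out approximation described above. The factor $1/m_\chi$ has cancelled. The DM mass remains only in the small fraction $f_p$ and in the velocity term, which is subdominant below 19~TeV.

Consider $0.05\le\alpha\le0.09$ and any of the masses (\ref{eq:mchi}). Without the force, a thermal relic would have $R=0.034$, $0.017$ or $0.009$. With it, (\ref{eq:main}) gives $R>0.17$ in all three cases. The minima of (\ref{eq:hulthen}) are about twice as large and correspond to $R=0.36$--$0.45$. In that approximation, even the least favorable values of $\alpha$ in this range give a flux within the halo uncertainty.

Between a minimum and the neighboring resonance, $R$ rises through 1. Points A, B and C of Table~\ref{tab} solve $R=1$ using (\ref{eq:hulthen}) and (\ref{eq:Rth}). For example, point B has $\xi=17.0$, $k=0.274$ and $\sin^2\sqrt{6\xi-k^2}=0.387$. Then $S=231$ and
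\begin{align}
R=0.971\times1.028\times\frac{65}{3881}\times\frac{231}{3.87}=1.0 .
\end{align}
The squared sine is 0.39 at A and 0.24 at C, so none of these points is finely tuned to a resonance. Point D lies at a minimum.

The table uses the upper bounds (\ref{eq:Sbar}) and (\ref{eq:fp}), which underestimates the flux. Using the lower bound on $\bar S$ would raise $\lDM$ by less than 10\% and $R$ by less than a factor of 1.44. A shift of $\alpha$ toward the minimum then restores $R=1$. The tabulated values of $\alpha$ also inherit the error of a few percent in the Hulth\'en resonance positions.

\subsection{Conditions for Thermal Equilibrium}

Freeze-out occurs at $T\lesssim310$~GeV, where the expansion rate is about $10^{-13}$~GeV or less. With the couplings (\ref{eq:small}), each ladder width $A_j^2\beta_j/32\pi m_{j+1}$, where $\beta_j$ is the daughter velocity, exceeds $10^{-9}$~GeV. Decays and inverse decays therefore hold every rung in equilibrium with $\varphi$. The Higgs portal connects $\varphi$ to the SM at a rate of order $10^{-3}\lambda_H^2T$, which is also much faster than the expansion. At $T\lesssim m_\varphi$ the width $\Gamma(\varphi\to b\bar b)\approx10^{-14}$~GeV maintains this contact. No mediator is left over to inject entropy.

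\section{Comments on UV Completions and Model Building}
\label{sec:UV}

\subsection{Radiative Stability and Tuning}

The ladder works only if decays do not skip rungs. For each $j\ge1$, the symmetry $\varphi_j\to-\varphi_j$ is broken only by the soft coupling $A_{j-1}$. For $j=L$ the symmetry also flips $\varphi_L'$ and $\psi$. Every decay amplitude of $\varphi_j$ is thus proportional to $A_{j-1}$. We have assumed nearest-neighbor cubic couplings at tree level, so a two-body decay that skips a rung costs an additional loop.

Two tunings remain. The mass ratios must lie within several percent above 2. They need not be equal, since $\Delta$ and $s^2$ are sums over steps, but a UV completion with a geometric spectrum would reduce these conditions to one. Also, the $\chi$ loop shifts $m_\varphi^2$ by an amount of order $\alpha m_\chi^2/\pi$, which must be cancelled to about one part in $10^4$ at the largest mass. We likewise assume that the renormalized $\varphi^3$ coupling is no larger than $m_\varphi$. This second kind of tuning is common to models with a light scalar force, and we offer no explanation for it.

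\subsection{How Heavy Can the Dark Matter Be?}

In the Hulth\'en approximation $S\le(2\pi\alpha/v)\coth k$. Together with $\bar S\ge35.4\alpha$, this turns (\ref{eq:Rth}) into
\begin{align}
R\lesssim\frac{10~\text{TeV}}{m_\chi}\,\coth k .
\end{align}
Since $k\approx1$ at 14~TeV, our benchmarks are within about a factor of two of the largest mass at which this mechanism gives $R=1$.

There is also a limit that does not depend on the mechanism. Unitarity restricts $s$-wave annihilation to $\sigma v\le4\pi/(m_\chi^2v)$ \cite{GK}. Any Dirac model with $s$-wave annihilation, $F\approx F_*$ and $R=1$ therefore has
\begin{align}
m_\chi\le\left(\frac{4\pi m_*\langle v^{-1}\rangle}{\sigma_*}\right)^{1/3}\approx64~\text{TeV},
\label{eq:unitarity}
\end{align}
where we used the Maxwell relation $\langle v^{-1}\rangle=\sqrt{6/(\pi\langle v^2\rangle)}$. This holds for any cosmological history. The cross section at point C is 1\% of the unitarity limit for the spin singlet channel, so $S$ needs no unitarization.

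\section{Conclusions and Outlook}

\begin{table}[t]
\centering
\begin{tabular}{cccccccccccc}
\toprule
& $L$ & $n$ & $m_\chi$ [TeV] & $\alpha$ & $\lDM$ & $S$ & $\bar S$ & $f_p$ & $R$ & $S(0)/S$ & $s^2/2$\\
\midrule
A & 5 & 64 & 1.96 & 0.0669 & 0.89 & 119 & 3.70 & 0.095 & 1.0 & 1.03 & 0.070\\
B & 6 & 128 & 3.88 & 0.0712 & 1.27 & 231 & 3.87 & 0.029 & 1.0 & 1.13 & 0.084\\
C & 7 & 256 & 7.68 & 0.0815 & 1.75 & 494 & 4.26 & 0.011 & 1.0 & 2.0 & 0.098\\
D & 7 & 256 & 7.68 & 0.0705 & 1.79 & 182 & 3.84 & 0.007 & 0.41 & 1.10 & 0.098\\
\bottomrule
\end{tabular}
\caption{Thermal relic benchmarks with $m_\varphi=16.25$~GeV and $\eta=0.3$. Here $S$ is (\ref{eq:hulthen}) at $v=1.2\times10^{-3}$, and $\bar S$ and $f_p$ are the bounds (\ref{eq:Sbar}) and (\ref{eq:fp}). The fitted flux for the canonical halo is $R=1$. The last column controls the spectral distortion in (\ref{eq:shape}).}
\label{tab}
\end{table}

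A thermal origin for the galactic center excess does not require DM near the weak scale. When the last mediator of a long cascade also carries a force, the minimum flux is set by the mediator mass instead of the DM mass. Table~\ref{tab} lists perturbative spin-0 models from 2 to 7.7~TeV. Up to 3.9~TeV they reproduce the fitted flux with essentially the dwarf galaxy signal of the usual $4b$ model. At 7.7~TeV the dwarf limits favor a fainter model in a denser halo.

A search for the DM particle in the range suggested by the photon energies could therefore miss it by two orders of magnitude. The light scalar is the more accessible target. At the largest masses the cross section also depends on velocity within the galaxy, so a joint fit to the morphology of the excess and to the dwarfs could separate a ladder from its $4b$ counterpart. Whether a thermal model can reach the limit (\ref{eq:unitarity}) remains open.

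\appendix

\section{A Lower Bound on the Sommerfeld Factor}
\label{app}

We prove (\ref{eq:floor}) by constructing a quantity that decreases along the radial wave function. The method is the classical one of Sonin and P\'olya \cite{Szego}, written with a Milne amplitude \cite{Milne}. The work lies in finding an amplitude that is valid for all $\xi$ and $\kappa$. Symbols other than $\xi$, $\kappa$ and $S$ are local to this appendix.

With $x=m_\varphi r$, the $s$-wave equation and the Sommerfeld factor are
\begin{align}
u''+Qu=0,\quad Q=\kappa^2+\frac{\xi e^{-x}}{x},\quad u(0)=0,\quad u'(0)=1,\qquad
\frac1S=\lim_{x\to\infty}\left(u'^2+\kappa^2u^2\right).
\end{align}

\subsection{A Monotone Quantity}

For a smooth positive function $w(x)$, define
\begin{align}
K=w^3(w''+Qw),\qquad I=(wu'-w'u)^2+K\,\frac{u^2}{w^2}.
\end{align}
We have $(wu'-w'u)'=-Ku/w^3$ and $(u/w)'=(wu'-w'u)/w^2$, and so $I'=K'u^2/w^2$. Choose
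\begin{align}
w=P^{-1/4},\qquad P=\kappa^2+\frac12+U,\qquad U=\frac{\xi e^{-x}}{y},\qquad y=x+d,\qquad d=\frac1{4\xi}.
\end{align}
Near the origin $K=\mathcal O(1/x)$ and $u\simeq x$, so $I(0)=w(0)^2=(\kappa^2+\frac12+4\xi^2)^{-1/2}$. At infinity $w'\to0$ and $K\to\kappa^2w^4$, so $I(\infty)=(\kappa^2+\frac12)^{-1/2}/S$. If $K'\le0$ everywhere, then $I(\infty)\le I(0)$, that is,
\begin{align}
S^2\ge1+\frac{4\xi^2}{\kappa^2+\frac12}.
\end{align}
This is (\ref{eq:floor}). It remains to show that $K'\le0$.

\subsection{Reduction to a Cubic}

Substituting $w=P^{-1/4}$ gives
\begin{align}
K=\frac QP-\frac{P''}{4P^2}+\frac{5P'^2}{16P^3},\qquad
K'=\left(\frac QP\right)'-\frac{P'''}{4P^2}+\frac{9P'P''}{8P^3}-\frac{15P'^3}{16P^4}.
\label{eq:Kprime}
\end{align}
Let $h=1+y$ and $t=U/P$, so that $0<t<1$. Then
\begin{align}
P'=-\frac{h}{y}U,\qquad P''=\frac{h^2+1}{y^2}U,\qquad P'''=-\frac{y^3+3y^2+6y+6}{y^3}U,\qquad t'=-\frac hy\,t(1-t).
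\end{align}
From $Q/P=1-1/(2P)+td/x$ we find
\begin{align}
\left(\frac QP\right)'=-\frac{hU}{2yP^2}-\frac{td}{x^2}-\frac{t(1-t)hd}{xy}
\le-\frac{U}{4P^2y^3}\left[2hy^2+e^{-y}\,\frac{1+(1-t)h}{t}\right].
\end{align}
The inequality uses $x<y$, $P=U/t$ and $Uyd=e^{-x}/4>e^{-y}/4$. Inserting these expressions in (\ref{eq:Kprime}) gives $K'\le-UG/(4P^2y^3)$, where
\begin{align}
G=-B+e^{-y}\,\frac{1+(1-t)h}{t}+\frac92\,t\,(h^3+h)-\frac{15}4\,t^2h^3,\qquad B=6+6y+y^2-y^3 .
\end{align}
The parameters $\xi$ and $\kappa$ no longer appear explicitly. It suffices to show that $G>0$ for all $y>0$ and $0<t<1$.

Write $t=1/(1+z)$ with $z>0$. Then $(1+z)^2G=c_3z^3+c_2z^2+c_1z+c_0$, with
\begin{align}
c_3&=(2+y)e^{-y}, &
c_1&=(4+y)e^{-y}-3+6y+\tfrac{23}2y^2+\tfrac{13}2y^3,\nonumber\\
c_2&=(5+2y)e^{-y}-B, &
c_0&=e^{-y}-\tfrac34+\tfrac34y+\tfrac54y^2+\tfrac74y^3 .
\end{align}

\subsection{Positivity}

Clearly $c_3>0$. From $e^{-y}\ge1-y$ we get $c_1\ge1+3y>0$ and $c_0\ge\frac14(1-y+5y^2)>0$. If $c_2\ge0$, the cubic is positive.

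Suppose that $c_2<0$. Then $B>0$. This forces $y<7/2$, because $B/y^3$ is decreasing and is negative at $7/2$. We show that $c_3z^2+c_2z+c_1$ has no real root. Expanding,
\begin{align}
4c_1c_3-c_2^2=(7+4y)e^{-2y}+e^{-y}\left(N-B^2e^{y}\right),\qquad
N=36+120y+150y^2+92y^3+22y^4 .
\label{eq:disc}
\end{align}
The coefficient of $y^j$ in the Taylor series of $Be^{y/2}$ is
\begin{align}
\frac{6+12j+4j(j-1)-8j(j-1)(j-2)}{2^j\,j!},
\end{align}
which is negative for all $j\ge4$. Therefore
\begin{align}
0<Be^{y/2}\le6+9y+\tfrac{19}4y^2+\tfrac38y^3-\tfrac{15}{64}y^4\le6+9y+\tfrac{49}{10}y^2 ,
\end{align}
where the last step uses $\frac38y-\frac{15}{64}y^2\le\frac3{20}$. Squaring gives
\begin{align}
N-B^2e^y\ge y^4\left(\frac{12}{y^3}+\frac{10.2}{y^2}+\frac{3.8}{y}-2.01\right).
\end{align}
The bracket is decreasing and exceeds $0.18$ at $y=7/2$, so (\ref{eq:disc}) is positive. Hence $c_3z^2+c_2z+c_1>0$, and the cubic is positive in this case too. Thus $G>0$ and $K'<0$, which completes the proof.

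\end{document}
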